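\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sh}{\mathsf h}
\newcommand{\BH}{\overline H}
\newcommand{\bj}{\mathbf j}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The complete low-lying spectrum of the $N$-body spin models\\
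with near-neighbors interactions for large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the low-lying levels of the three spin models with near-neighbors
interactions of Enciso, Finkel, Gonz\'alez-L\'opez and Rodr\'{\i}guez, of which only an
algebraic sector was known. For fixed coupling constants, and in any bounded range of
excitation energies, the spectrum of each model agrees with that of an explicit system of free
bosons up to an error $O(N^{-1}\log^cN)$, multiplicities and spin content included. The
eigenfunctions are obtained to leading order in terms of Hermite, Laguerre and trigonometric
polynomials. In particular, the trapped Jain--Khare model has exactly $p(n)$ states near its
$n$-th algebraic level, where $p(n)$ is the number of partitions of $n$.
\end{abstract}

\section{Introduction}

The models of Calogero~\cite{Ca71} and Sutherland~\cite{Su71} are among the few interacting
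many-body problems whose whole spectrum is known. The exchange operator formalism extends
their solution to particles with spin~\cite{Po92,MP93}. It depends on the fact that every particle
interacts with all the others in the same way.

Jain and Khare~\cite{JK99} found that the ground state keeps its product form if only nearest
and next-to-nearest neighbors interact. Some excited states of these scalar models were
computed in Refs.~\cite{AJK01,EGKP05}. Enciso, Finkel, Gonz\'alez-L\'opez and
Rodr\'{\i}guez~\cite{EFGR05,EFGR07} then introduced three spin models $H_0$, $H_1$, $H_2$ of this
type, and diagonalized them in certain flags of polynomial spaces. This gave seven families of
eigenfunctions for $H_0$, three for $H_1$, and five types of eigenfunctions for $H_2$. Later work has dealt
with the associated spin chain~\cite{EFGR08,En07}, with interactions of longer finite
range~\cite{PBOC17,TJK17}, and with general interaction graphs~\cite{SC26}. In all of these
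papers the states that are found form a small algebraic sector. The remaining states and their degeneracies
are listed as open problems in Refs.~\cite{EGKP05,TJK17}. To our knowledge, it has not been
established where the non-algebraic levels lie, or how many of them there are below a given energy.

In this paper we answer both questions for large $N$, for the three models, arbitrary spin and all
the couplings considered in Ref.~\cite{EFGR07}. Each model is associated with a solvable
one-particle operator with eigenvalues $e_k$, where $e_0=0$. We prove that in the spin sector with Young diagram
$(N-|\ka|,\ka)$ the excitation energies are the exponents of the series
\begin{equation}\label{Z}
Z_\ka(q)=s_\ka\big(q^{e_k}:k\ne0\big)\prod_{k\ne0}\big(1-q^{e_k}\big)^{-1},
\end{equation}
where $s_\ka$ is a Schur function, up to an error $O(N^{-1}\log^cN)$. We also prove that a bounded
range of excitation energies contains no other levels. For $H_2$ the error is $O(1/N)$, which
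is optimal. As an illustration, Ref.~\cite{EFGR07} provides $n$ scalar states of $H_0$ with
excitation energy $2\om n$ ($n\geq1$), whereas we find that exactly $p(n)$ scalar states
have excitation energies tending to this value. The results are asymptotic: we do not claim closed formulas at finite $N$.

The proof has two parts. We first replace the invariant spaces of Ref.~\cite{EFGR07} by much larger
spaces which are invariant up to small errors. Linear statistics have been used in a similar way, as approximate
eigenfunctions, for $\beta$-ensembles~\cite{LLW19}. The limiting operator is of the
Ornstein--Uhlenbeck type familiar from the theory of equilibrium fluctuations~\cite{Sp86,KL99}, and
the spectral gap of related dynamics of ordered particles is computed in Ref.~\cite{CLL}. Arguments of this kind
produce levels, but do not exclude additional ones. The second part, which is the main difficulty,
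is to show that none is missing. Here we adapt the separation into block averages and fast
variables of Ref.~\cite{GOVW09}, the localization by Gaussian factors of Ref.~\cite{El13}, and the
comparison of adjacent with arbitrary transpositions of Refs.~\cite{DSC93,CGS15}.

The paper is organized as follows. The models and their one-particle operators are defined in
Section~\ref{sec.mods}. Section~\ref{sec.gs} contains estimates on the ground state which are
uniform in $N$. In Section~\ref{sec.spaces} we construct the asymptotically invariant spaces and
prove their completeness. The main results, Theorems~\ref{thm.1} and~\ref{thm.2}, are derived in
Section~\ref{sec.spec}. Section~\ref{sec.summ} lists some open problems.

\section{The models}\label{sec.mods}

The Hamiltonians of Refs.~\cite{EFGR05,EFGR07} are $H_\ep=-\Delta+V_\ep$, $\ep=0,1,2$, with
\begin{align*}
V_0&=\om^2r^2+\sum_i\frac{2a^2}{(x_i-x_{i-1})(x_i-x_{i+1})}
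+\sum_i\frac{2a\,(a-S_{i,i+1})}{(x_i-x_{i+1})^2}\,,\\
V_1&=\om^2r^2+\sum_i\frac{b(b-1)}{x_i^2}
+\sum_i\frac{8a^2x_i^2}{(x_i^2-x_{i-1}^2)(x_i^2-x_{i+1}^2)}
+4a\sum_i\frac{x_i^2+x_{i+1}^2}{(x_i^2-x_{i+1}^2)^2}\,(a-S_{i,i+1})\,,\\
V_2&=2a^2\sum_i\cot(x_i-x_{i-1})\cot(x_i-x_{i+1})+2a\sum_i\csc^2(x_i-x_{i+1})\,(a-S_{i,i+1})\,.
\end{align*}
Here $r^2=\sum_ix_i^2$, $a,b>1/2$, $\om>0$, indices are taken modulo $N$, and $S_{ij}$ exchanges
the spins $i$ and $j$. The configuration space $\cC$ is the chamber $x_1<\dots<x_N$, with $x_1>0$
if $\ep=1$. For $\ep=2$ we require $x_N<x_1+\pi$ and work at zero total momentum, as in
Ref.~\cite{EFGR07}. In this case $\cC$ is a simplex in the hyperplane $\sum_ix_i=0$, and $\Delta$
and $\nabla$ refer to that hyperplane. We set
\[
u_i=x_{i+1}-x_i\,,\qquad n_i=\min(i,N-i)\qquad(1\le i<N),
\]
and we let $u_N=x_N-x_1$ for $\ep=0,1$ and $u_N=x_1+\pi-x_N$ for $\ep=2$.

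The same formulas define $H_\ep$ on $L^2(\cC)\otimes V$ for any unitary representation $V$ of the
symmetric group $\fS_N$. We always take the Friedrichs extension from $C_c^\infty(\cC)\otimes V$,
and we write $H_\ep^\la$ when $V=V_\la$ is irreducible. By Schur--Weyl duality, the Hamiltonian for
spin $M$ is the direct sum of the operators $H_\ep^\la$ with at most $2M+1$ rows in $\la$. Each eigenvector
of $H_\ep^\la$ gives one $\mathrm{SU}(2M+1)$ multiplet with diagram $\la$. The scalar model
corresponds to $\la=(N)$.

\begin{table}[h]
\centering
\caption{Data of the three models, with $\ga=2a+1$. The functions $f_k$ are listed up to normalization,
and $\mathrm{He}_k$ is the Hermite polynomial for the standard Gaussian weight.}
\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccc}\hline
&$\ep=0$&$\ep=1$&$\ep=2$\\\hline
$E_0$&$N\om(2a+1)$&$N\om(4a+2b+1)$&$2Na^2$\\
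$U_0(x)$&$\om x^2$&$\om x^2-2b\log x$&$0$\\
$\varphi(x,y)$&$|x-y|$&$|x^2-y^2|$&$\sin|x-y|$\\
$w(x,y)/(2a)$&$(x-y)^{-2}$&$(x-y)^{-2}+(x+y)^{-2}$&$\csc^2(x-y)$\\\hline
$U(x)$&$\om x^2$&$\om x^2-2(a+b)\log x$&$0$\\
$J$&$\mathbb R$&$(0,\infty)$&$(-\pi/2,\pi/2)$\\
$f_k(x)$&$\mathrm{He}_k(\sqrt{2\om/\ga}\,x)$&$L_k^{(2b-1)/(2\ga)}(\om x^2/\ga)$&
$\cos2kx\ (k\ge0)$, $\sin2kx\ (k<0)$\\
$e_k$&$2\om k\quad(k\ge0)$&$4\om k\quad(k\ge0)$&$4\ga k^2\quad(k\in\mathbb Z)$\\\hline
\end{tabular}
\end{table}

The scalar ground state has energy $E_0$ and is given by $\mu=\exp(-W/2)$, where
\[
W=\sum_iU_0(x_i)-2a\sum_i\log\varphi(x_i,x_{i+1})
\]
in the notation of Table~\ref{tab}. The gauge Hamiltonian is~\cite{EFGR07}
\begin{equation}\label{BH}
\BH\equiv\mu^{-1}(H_\ep-E_0)\mu=-\Delta+\nabla W\cdot\nabla+h(x)\,,\qquad
h(x)=\sum_iw(x_i,x_{i+1})(1-S_{i,i+1})\,.
\end{equation}
It acts in $L^2(\nu)\otimes V$, where $\nu$ is the probability measure on $\cC$ proportional to
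$\mu^2dx$. Its quadratic form is
\[
\cQ(\Phi)=\int\big(|\nabla\Phi|^2+\Phi^\dagger h\,\Phi\big)\,d\nu\,.
\]
Since $a,b>1/2$, the coefficients $w(x_i,x_{i+1})$ are $\nu$-integrable, and a cutoff at distance
$\de$ from $\pa\cC$ has energy $O(\de^{2a-1}+\de^{2b-1})$. Hence polynomials (trigonometric ones if
$\ep=2$) belong to the form domain. They belong to the operator domain whenever
the expression~\eqref{BH} maps them to polynomials. In each model $W$ is convex, and
\begin{equation}\label{Hess}
\operatorname{Hess}W(v,v)\ge2a\sum_{i<N}u_i^{-2}(v_{i+1}-v_i)^2\,,\qquad
h(x)\ge2a\sum_{i<N}u_i^{-2}(1-S_{i,i+1})\,.
\end{equation}

The one-particle operator that governs the large $N$ limit is
\[
\sh=-\ga\,\pa_x^2+U'(x)\,\pa_x\,,\qquad\ga=2a+1\,.
\]
It is symmetric with respect to the probability measure $d\rho\propto\exp(-U/\ga)\,dx$ on the
interval $J$. Its real orthonormal eigenfunctions $f_k$, with $f_0=1$, and its eigenvalues $e_k$ are
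listed in Table~\ref{tab}. The $f_k$ span an algebra $\cF$, which consists respectively of the polynomials, the
even polynomials, and the $\pi$-periodic trigonometric polynomials. From
$2\ga f'g'=f\,\sh g+g\,\sh f-\sh(fg)$ we obtain the finite expansion
\begin{equation}\label{cklm}
\ga f_k'f_l'=\sum_mc_{klm}f_m\,,\qquad
c_{klm}=\frac12(e_k+e_l-e_m)\int f_kf_lf_m\,d\rho\,,\qquad c_{kl0}=e_k\de_{kl}\,.
\end{equation}

From now on $N$ is assumed to be large. The letters $C$ and $c$ denote positive constants which
may change from line to line but never depend on $N$. We write $O^*(N^{-s})$ for
$O(N^{-s}\log^cN)$ if $\ep=0,1$, and for $O(N^{-s})$ if $\ep=2$. Averages and $L^p$ norms with respect to $\nu$
are denoted by $\av\cdot$ and $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$.

\section{The ground state}\label{sec.gs}

We shall use three standard facts.
\begin{itemize}
\item[(F1)] Let $\exp(-\Psi)$ be a probability density on a geodesically convex domain of a Euclidean
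space or of a hemisphere, with $\operatorname{Hess}\Psi\ge\varkappa>0$. Then
$\operatorname{Var}\phi$ and $\frac12\operatorname{Ent}(\phi^2)$ are at most $\varkappa^{-1}$ times the mean of
$|\nabla\phi|^2$ \cite{BL76,BE85,Wa14}. Here $\operatorname{Ent}g$ is the mean of $g\log(g/\bar g)$, where $\bar g$ is the mean of $g$.
\item[(F2)] Marginals of log-concave functions are log-concave~\cite{Pr73}.
\item[(F3)] If $g$ is log-concave and integrable on $(0,\infty)$, then
$s\mapsto\Gamma(s)^{-1}\int_0^\infty t^{s-1}g(t)\,dt$ is log-concave for $s>0$~\cite{Bo73}.
\end{itemize}

Our first lemma shows that a state of bounded energy cannot concentrate on unlikely configurations.

\begin{lemma}\label{lem.lsi}
The measure $\nu$ satisfies
$\operatorname{Var}\phi+\operatorname{Ent}(\phi^2)\le C\av{|\nabla\phi|^2}$. Consequently, for any
representation $V$, any $\Phi$ in the form domain and any Borel set $A\subset\cC$,
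\begin{equation}\label{UI}
\int_A|\Phi|^2d\nu\le C\,\frac{\|\Phi\|^2+\cQ(\Phi)}{\log(1/\nu(A))}\,.
\end{equation}
\end{lemma}
\begin{proof}
For $\ep=0,1$ we have $\operatorname{Hess}W\ge2\om$, and (F1) applies. For $\ep=2$ we set
$u_i=\pi z_i^2$, as is customary for Dirichlet distributions (cf.~Ref.~\cite{St00}). Then $z$ ranges
over the positive orthant of the unit sphere in $\mathbb R^N$, and $\nu$ has density proportional to
$\exp(-\sum_i\psi(z_i))$, where $\psi(z)=-\log z-2a\log\sin(\pi z^2)$. The spherical Hessian of
$\sum_i\psi(z_i)$ on a unit tangent vector $v$ is
\[
\sum_i\psi''(z_i)v_i^2-\sum_iz_i\psi'(z_i)=\sum_i\psi''(z_i)v_i^2+N+4a\sum_iu_i\cot u_i\,,
\]
and
\[
\psi''(z_i)=z_i^{-2}+4a\pi\,\frac{2u_i-\sin u_i\cos u_i}{\sin^2u_i}\ge\frac{4a\pi}{\sin u_i}\,.
\]
At most one spacing, say $u_m$, exceeds $\pi/2$. If it does, then $\sin u_i\le\sin u_m$ for all $i$, so that
$\sum_i\psi''(z_i)v_i^2\ge-4au_m\cot u_m$. In either case the Hessian is at least $N$. Moreover,
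$|d(x_j-x_1)|\le2\pi|dz|$ for every $j$, and hence $|dx|^2\le4\pi^2N|dz|^2$. Therefore
$|\nabla_z\phi|^2\le4\pi^2N|\nabla\phi|^2$, and the first assertion follows from (F1).

To obtain~\eqref{UI}, apply the entropy inequality
$\av{g\chi}\le\operatorname{Ent}g+\av g\log\av{\exp\chi}$ to $g=|\Phi|^2$ and
$\chi=1_A\log(1/\nu(A))$, and use $|\nabla|\Phi||\le|\nabla\Phi|$.
\end{proof}

We next bound the spacings. The logarithmic factor below is what will exclude soft modes localized
at the edges of the gas.

\begin{lemma}\label{lem.sp}
For every $p\ge1$ there is a constant $C$ such that
\begin{equation}\label{spacing}
\|u_i\|_p\le\frac C{n_i\sqrt{\log(N/n_i)}}\,,\qquad1\le i<N\,.
\end{equation}
\end{lemma}
\begin{proof}
By (F2), $u_i$ has a density $t^{2a}g(t)$ with $g$ log-concave. (For $\ep=2$, note that
$t^{-1}\sin t$ is log-concave on $(0,\pi)$.) Applying (F3) at $s=2a-1$, $2a+1$ and $2a+1+p$ we get
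\begin{equation}\label{RH}
\|u_i\|_p\le\frac C{\|u_i^{-1}\|_2}\le\frac C{\av{u_i^{-1}}}\le C\av{u_i}\,.
\end{equation}
For $\ep=1$ the same argument applies to each $x_i$, with $b$ in place of $a$. The integrations by parts
below produce no boundary terms, because $a,b>1/2$.

\smallskip\noindent\textbf{Case a} ($\ep=0$). Let $\xi_j=\av{x_j}$ and $m_i=\sum_{j>i}\xi_j$. Summing
$\av{\pa_jW}=0$ over $j>i$ gives $\om m_i=a\av{u_i^{-1}+u_N^{-1}}$. Since $u_N\ge u_i$,
\[
\av{u_i}\ge\frac a{\om m_i}\,,\qquad\|u_i\|_p\le\frac C{m_i}\,.
\]
The symmetry $x_j\mapsto-x_{N+1-j}$ shows that $\xi_j\ge0$ for $j>N/2$, and allows us to assume
that $n=N-i\le N/2$. As $\xi_j$ increases with $j$, we have $m_{N-k}/k\le m_i/n$ for $k\ge n$.
Thus for $n\le N/4$
\[
\frac{m_i}n\ge\xi_{i+1}\ge\sum_{n\le k<N/2}\av{u_{N-k}}\ge\frac{an}{\om m_i}\sum_{n\le k<N/2}\frac1k
\ge\frac{an}{\om m_i}\log\frac N{2n}\,,
\]
so that $m_i\ge cn\sqrt{\log(N/n)}$. This bound extends to $N/4<n\le N/2$, since $m_{N-n}$ is
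nondecreasing in $n$ in that range.

\smallskip\noindent\textbf{Case b} ($\ep=1$). Set $\beta=4a+2b+1$ and
\[
\zeta_j=\av{x_j^2}\,,\qquad M_i=\sum_{j>i}(2\om\zeta_j-\beta)\,,\qquad
q_i=\Big\langle\frac{x_{i+1}^2+x_i^2}{x_{i+1}^2-x_i^2}\Big\rangle,\qquad
q_*=\Big\langle\frac{x_N^2+x_1^2}{x_N^2-x_1^2}\Big\rangle.
\]
The identity $\av{x_j\pa_jW}=1$ reads
$2\om\zeta_j-\beta=2a\sum_{k=j\pm1}\av{(x_j^2+x_k^2)/(x_j^2-x_k^2)}$. Summing over $j$ we find
$M_0=M_N=0$, and $M_i=2a(q_i+q_*)$ for $0<i<N$. The sequence $M_i$ is concave, and $M_i\le\beta i$.
Since $q_*\le q_i\le\av{x_{i+1}/u_i}\le\sqrt{\zeta_{i+1}}\,\|u_i^{-1}\|_2$, Eq.~\eqref{RH} yields
\begin{equation}\label{ub}
\|u_i\|_p\le C\sqrt{\zeta_{i+1}}\,/M_i\,.
\end{equation}
The identity $\av{x_j^{-1}\pa_jW}=-\av{x_j^{-2}}$ reads
$2\om-(2b-1)\av{x_j^{-2}}=4a\sum_{k=j\pm1}\av{(x_j^2-x_k^2)^{-1}}$. Summing over $j>i$ and
writing $n=N-i$, we get $\av{(x_{i+1}^2-x_i^2)^{-1}}\le\om n/(2a)$. By Jensen's inequality
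$\zeta_{i+1}-\zeta_i\ge2a/(\om n)$, and therefore
\[
\zeta_{i+1}\ge\frac{2a}\om\log\frac Nn\,,\qquad
M_i\ge n(2\om\zeta_{i+1}-\beta)\ge n\Big(4a\log\frac Nn-\beta\Big).
\]
Hence $M_i\ge2an\log(N/n)$ for $n\le N\exp(-\beta/2a)$. By concavity, $M_i\ge cn_i$ for all $i$.

If $i\ge N/2$, it follows that $M_i\ge cn\log(N/n)$ and $2\om\zeta_{i+1}\le\beta+M_i/n\le CM_i/n$.
Then~\eqref{ub} gives $\|u_i\|_p\le C(nM_i)^{-1/2}$, which implies~\eqref{spacing}.

If $i<N/2$, we use~\eqref{RH} for $x_{i+1}$ and the Cauchy--Schwarz inequality:
\[
c\,\zeta_{i+1}\le\av{x_{i+1}}^2\le q_i(\zeta_{i+1}-\zeta_i)\le\frac{\beta i}{2a}\,(\zeta_{i+1}-\zeta_i)\,.
\]
Thus $\zeta_i\le(1-c/i)\zeta_{i+1}$. Since $M_0=0$, the increasing sequence $\zeta_j$ has mean
$\beta/(2\om)$, so that $\zeta_{\lfloor N/2\rfloor+1}\le C$. Iterating we obtain
$\zeta_{i+1}\le C(i/N)^c$. By~\eqref{ub}, $\|u_i\|_p\le C(i/N)^{c/2}/i$, which
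implies~\eqref{spacing}.

\smallskip\noindent\textbf{Case c} ($\ep=2$). By cyclic symmetry $\av{u_i}=\pi/N$, and~\eqref{RH}
gives $\|u_i\|_p\le C/N$. This is stronger than~\eqref{spacing}.
\end{proof}

Given $K\le N$, divide the labels into the $K$ blocks $\{i:(m-1)/K<i/N\le m/K\}$, $m=1,\dots,K$. Let
$\Pi_K$ be the orthogonal projector of $\mathbb R^N$ onto the vectors which are constant on each
block. Let $\La_K(x)$ be the least constant such that
\begin{equation}\label{LaK}
|v-\Pi_Kv|^2\le\La_K(x)\sum_{i<N}u_i^{-2}(v_{i+1}-v_i)^2\qquad\text{for all }v\in\mathbb R^N.
\end{equation}

\begin{lemma}\label{lem.block}
The function $\La_K$ is convex on $\cC$, and $\av{\La_K^2}\le C\sum_{m\ge1}m^{-2}\min(1,2^m/K)$
with $C$ independent of $K$. In particular, $\av{\La_K^2}\to0$ as $K\to\infty$, uniformly in $N$.
\end{lemma}
\begin{proof}
Let $1_{>i}\in\mathbb R^N$ be the indicator of $\{i+1,\dots,N\}$, and let $T(x)$ be the matrix with
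columns $u_i(1-\Pi_K)1_{>i}$, $i<N$. Writing $v_{i+1}-v_i=u_i\alpha_i$ we have
$v-\Pi_Kv=T\alpha$, so that $\La_K=\|T\|^2$. This is convex because $T$ is linear in $x$.

Now $(T^tT)_{ij}=u_iu_jg_{ij}$, where $g_{ij}=(i-s)(s'-j)/(s'-s)$ if $s<i\le j<s'$ for some block
$\{s+1,\dots,s'\}$, and $g_{ij}=0$ for all other $i\le j$. Hence $0\le g_{ij}\le\min(n_i,n_j,2N/K)$.
By Lemma~\ref{lem.sp} with $p=4$,
\[
\av{\La_K^2}\le\sum_{i,j}g_{ij}^2\av{u_i^2u_j^2}
\le C\sum_{n\le n'\le N/2}\frac{\min(n,N/K)^2}{n^2n'^2\log^2(N/n')}
\le C\sum_{n'\le N/2}\frac{\min(n',N/K)}{n'^2\log^2(N/n')}\,.
\]
The terms with $2^{-m-1}<n'/N\le2^{-m}$ contribute at most $Cm^{-2}\min(1,2^m/K)$.
\end{proof}

The same function $\La_K$ controls the spin interaction.

\begin{lemma}\label{lem.spin}
Let $V$ be a unitary representation of $\fS_N$, and let $\Theta_K$ be the projector onto the vectors which are
symmetric within each of the $K$ blocks. Then, for every $x\in\cC$,
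\begin{equation}\label{spin1}
1-\Theta_K\le\frac4a\,\La_K(x)\,h(x)\,.
\end{equation}
If $V=V_\la$, we also have
\begin{equation}\label{spin2}
N-\la_1\le\frac4a\,\La_1(x)\,h(x)\,.
\end{equation}
\end{lemma}
\begin{proof}
For a block $B$ with $n$ elements let $\Omega_B=n^{-1}\sum_{i<j\in B}(1-S_{ij})$. On the irreducible
representation of $\fS_n$ with diagram $\sigma$, the sum of all transpositions equals the sum of the
contents of $\sigma$~\cite{DS81}. This is at most $\sum_l\binom{\sigma_l}2\le n(\sigma_1-1)/2$, so that
$\Omega_B\ge(n-\sigma_1)/2$ there. It follows that $1-\Theta_K\le2\sum_B\Omega_B$. For $K=1$ and $V=V_\la$ it
also follows that $N-\la_1\le2\Omega_B$.

Given $\Phi\in V$, set $v_j=\sum_{i<j}|(1-S_{i,i+1})\Phi|$. The transposition $S_{ij}$ is a product
of the $S_{k,k+1}$ with $i\le k<j$, each used at most twice. By unitarity and the triangle
inequality, $|(1-S_{ij})\Phi|\le2(v_j-v_i)$. Using $(1-S_{ij})^2=2(1-S_{ij})$, \eqref{LaK}
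and~\eqref{Hess}, we conclude that
\[
\sum_B\Phi^\dagger\Omega_B\Phi\le\sum_B\frac2{|B|}\sum_{i<j\in B}(v_j-v_i)^2=2|v-\Pi_Kv|^2
\le\frac2a\,\La_K\,\Phi^\dagger h\,\Phi\,.\qedhere
\]
\end{proof}

\section{The asymptotically invariant spaces}\label{sec.spaces}

Fix $d\ge0$. In this section $V=\cM_d$ is the space of functions of a $d$-tuple
$\bj=(j_1,\dots,j_d)$ of distinct labels, on which $\fS_N$ acts by relabeling. It describes $d$
distinguishable spin flips in a polarized background. We give $\bj$ the uniform distribution, and
$\av\cdot$ and $\|\cdot\|_p$ now include the average over $\bj$.

Let $\cA$ be the algebra of polynomials $P(y;t_1,\dots,t_d)$ in the variables $y_k$ ($k\ne0$) with
coefficients in $\cF^{\otimes d}$. We associate with $P$ the spin function
\begin{equation}\label{hat}
\wh P(x,\bj)=P\big(Y(x);x_{j_1},\dots,x_{j_d}\big)\,,\qquad
Y_k(x)=\sqrt{\frac\ga N}\,\sum_if_k(x_i)\,.
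\end{equation}
Let $\av\cdot_\infty$ be the average for which the $y_k$ are standard Gaussian variables, the
$t_\alpha$ have law $\rho$, and all of them are independent. Writing $D_k=\pa/\pa y_k$, consider the operator
\[
\sH=\sum_{k\ne0}e_k\big(y_kD_k-D_k^2\big)+\sum_{\alpha=1}^d\sh_{t_\alpha}\,.
\]
It has an orthogonal basis of eigenfunctions in $\cA$, namely
\begin{equation}\label{basis}
\prod_{k\ne0}\mathrm{He}_{m_k}(y_k)\prod_\alpha f_{k_\alpha}(t_\alpha)\,,\qquad
\text{with eigenvalue}\quad\sum_{k\neq0}m_ke_k+\sum_\alpha e_{k_\alpha}\,.
\end{equation}
Its eigenspaces $\cA_E$ are finite-dimensional, and $\cA_0$ consists of the constants. We shall also need
\[
\sH'=\sum_{k,l,m\ne0}c_{klm}\,y_mD_kD_l+2\ga\sum_{k\ne0}\sum_\alpha f_k'(t_\alpha)\,D_k\,\pa_{t_\alpha}\,.
\]
Let $X=1+\max_i|x_i|$ and $\Xi=X+\sum_k|Y_k|$, where the sum runs over a finite set depending only on
the polynomials under consideration. We call a function $R(x,\bj)$ \emph{negligible} if $|R|\le C\Xi^c$
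and the average of $|R|$ over $\bj$ is at most $C\Xi^c/N$.

\begin{lemma}\label{lem.id}
For every $P\in\cA$,
\begin{equation}\label{id}
\BH\wh P=\wh{\sH P}-\frac1{\sqrt{\ga N}}\,\wh{\sH'P}-\sqrt{\frac\ga N}\,\sum_{k\ne0}R_k\,\wh{D_kP}+R\,,
\end{equation}
where $R$ is negligible, and the $R_k(x)$ are scalar (trigonometric) polynomials satisfying
$|R_k|+\sum_i|\pa_iR_k|\le CX^c$.
\end{lemma}
\begin{proof}
If $\ep=2$ we first compute with the Laplacian of $\mathbb R^N$. Restricting to the hyperplane adds the
term $N^{-1}(\sum_i\pa_i)^2\wh P$. This is negligible, because $\sum_i\pa_i$ maps $Y_k$ to $\pm2kY_{-k}$.

Let $\sh^0=-\pa_x^2+U_0'\pa_x$ and $v(x,y)=2a\,\pa_x\log\varphi(x,y)$. By~\eqref{BH}, $\BH$ is the sum
of the $\sh^0_{x_i}$ minus the sum of the bond operators
\[
v(x_i,x_{i+1})\pa_i+v(x_{i+1},x_i)\pa_{i+1}-w(x_i,x_{i+1})(1-S_{i,i+1})\,.
\]
On a function of $x_{j_1},\dots,x_{j_d}$ the exchange of labels is the same as the exchange of coordinates.
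The poles of the bond operator then cancel, so that it preserves $\cF\otimes\cF$. This is the
basic observation of Ref.~\cite{EFGR07}. In particular, for $f\in\cF$ the function
\[
B_f(x,y)=v(x,y)f'(x)-w(x,y)\big(f(x)-f(y)\big)
\]
belongs to $\cF\otimes\cF$. By Taylor's formula $B_f(x,x)$ equals $af''$ for $\ep=0,2$, and
$af''+af'/x$ for $\ep=1$. In all three cases
\begin{equation}\label{diag}
2B_f(x,x)=(\sh^0-\sh)f(x)\,.
\end{equation}

Consider first the collective variables. Set
$r_f(x,y)=B_f(x,y)+B_f(y,x)-B_f(x,x)-B_f(y,y)$ and $R_k=\sum_ir_{f_k}(x_i,x_{i+1})$.
Equations~\eqref{diag} and~\eqref{cklm} give
\begin{equation}\label{HY}
\BH Y_k=e_kY_k-\sqrt{\frac\ga N}\,R_k\,,\qquad
\nabla Y_k\cdot\nabla Y_l=e_k\de_{kl}+\frac1{\sqrt{\ga N}}\sum_{m\ne0}c_{klm}Y_m\,.
\end{equation}
The function $r_f$ is symmetric and vanishes on the diagonal, so its gradient also vanishes there.
Hence $|r_f|+|\nabla r_f|\le CX^cu_i$ at $(x_i,x_{i+1})$, where for $\ep=2$ and $i=N$ we use
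periodicity. Since $\sum_{i=1}^Nu_i\le4X$, the bound on $R_k$ follows.

Consider next $G=\prod_\alpha f_{k_\alpha}(t_\alpha)$. Suppose that no two of the $j_\alpha$ are cyclic neighbors.
Then each $j_\alpha$ belongs to two bonds containing no other flip, and~\eqref{diag} shows that
\[
\Big|\BH\wh G-\sum_\alpha e_{k_\alpha}\wh G\,\Big|\le CX^c\sum_\alpha(u_{j_\alpha-1}+u_{j_\alpha})\,.
\]
The remaining tuples form a fraction $O(1/N)$ of the total, and for them the left-hand side is at most $CX^c$.
This difference is therefore negligible.

Finally, for $P=P_1(y)G$ we have
$\BH\wh P=\wh G\,\BH\wh P_1+\wh P_1\BH\wh G-2\nabla\wh P_1\cdot\nabla\wh G$. The chain rule
and~\eqref{HY} give~\eqref{id}, with the last term producing the second sum in $\sH'$.
\end{proof}

In particular $\wh P$ lies in the domain of $\BH$, and $\av{\BH\wh P}=0$.

\begin{proposition}\label{prop.inv}
For fixed $P,Q\in\cA$ the following estimates hold.
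\begin{itemize}
\item[(a)] $\|\BH\wh P-\wh{\sH P}\|=O^*(N^{-1/2})$.
\item[(b)] $\av{\wh P}=\av P_\infty+O^*(N^{-1/2})$. Since the map~\eqref{hat} is multiplicative, it is
asymptotically isometric, and $\|\wh P\|_p$ is bounded for each $p<\infty$.
\item[(c)] If $P,Q\in\cA_E$, then $(\wh Q,(\BH-E)\wh P)=O^*(N^{-1})$.
\end{itemize}
\end{proposition}
\begin{proof}
We first show that $\|\Xi\|_p=O^*(1)$ for every $p$. For $\ep=2$, $X$ is bounded. Otherwise
$X\le1+r/\sqrt N+\sum_{i<N}u_i$. By homogeneity $\om r^2$ has a Gamma law with parameter $O(N)$, so
that Lemma~\ref{lem.sp} gives $\|X\|_p\le C\sqrt{\log N}$. Next,
$|\BH Y_k-e_kY_k|+|\nabla Y_k|^2\le CX^c$ by~\eqref{HY} and~\eqref{hat}. For an integer $p\geq1$, the identity
$\av{\BH Y_k^{2p}}=0$ then yields
\[
e_k\av{Y_k^{2p}}\le C\av{X^c(|Y_k|^{2p-1}+Y_k^{2p-2})}\,.
\]
By H\"older's inequality, $\|Y_k\|_{2p}=O^*(1)$.

Part (a) now follows from~\eqref{id}. For part (b), write $P=\av P_\infty+\sH S$ with $S\in\cA$, and
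apply (a) to $S$ together with $\av{\BH\wh S}=0$.

To prove (c), note first that $\av{Q^*\,\sH'P}_\infty=0$. Indeed, multiplication by $y_m$ adds or
removes one quantum of energy $e_m$, and $D_k$ removes one of energy $e_k$. By~\eqref{cklm}, each term of $\sH'$
thus either lowers the energy, or changes it by $e_m-e_k-e_l$ with a coefficient proportional to
$c_{klm}$. This coefficient vanishes when the change is zero. By (b), the second term
of~\eqref{id} contributes $O^*(N^{-1})$ to the matrix element. The negligible term $R$ does so as well.

It remains to prove that $\av{R_k\wh{Q^*D_kP}}=O^*(N^{-1/2})$. Since $D_kP\in\cA_{E-e_k}$ is orthogonal
to $Q$, we can write $Q^*D_kP=\sH S$ with $S\in\cA$. As $R_k$ does not depend on $\bj$, part (a) gives
\[
\av{R_k\wh{\sH S}}=\av{\nabla R_k\cdot\nabla\wh S}+O^*(N^{-1/2})\,.
\]
For each $i$, the average of $|\pa_i\wh S|$ over $\bj$ is at most $C\Xi^cN^{-1/2}$. The bound
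$\sum_i|\pa_iR_k|\le CX^c$ concludes the proof. (For $\ep=2$, projecting $\nabla R_k$ onto the
hyperplane at most doubles its $\ell^1$ norm.)
\end{proof}

Part (b) implies a law of large numbers. Let $F$ be the distribution function of $\rho$. Since
$N^{-1}\sum_if_k(x_i)\to0$ in $L^2$ for $k\ne0$, the empirical measure of the $x_i$ converges to $\rho$ in
probability. For $\ep=2$ this holds at first modulo $\pi$, and the conditions $x_N-x_1<\pi$ and $\sum_ix_i=0$
then force $x_1\to-\pi/2$. As the $x_i$ are ordered, $x_{\lceil sN\rceil}\to F^{-1}(s)$ in probability for $0<s<1$.
Therefore, if $\chi$ is a step function on $[0,1]^d$, $G$ is a polynomial (trigonometric if $\ep=2$) and $p<\infty$,
\begin{equation}\label{LLN}
\big\|\chi(\bj/N)-G(x_{j_1},\dots,x_{j_d})\big\|_p^p\longrightarrow
\int\big|\chi\big(F(t_1),\dots,F(t_d)\big)-G(t)\big|^p\,d\rho^{\otimes d}(t)\,.
\end{equation}
The required uniform integrability is also provided by (b). Recall that $\cF$ is dense in $L^p(\rho)$ for
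$p<\infty$. The derivatives of its elements are dense in $L^2(\rho)$ for $\ep=0,1$, and in the
subspace of functions of zero mean for $\ep=2$.

We can now prove that the functions $\wh P$ detect every state of bounded energy.

\begin{proposition}\label{prop.comp}
Let $\Phi_N$ be elements of the form domain, defined for infinitely many $N$, such that $\|\Phi_N\|^2+\cQ(\Phi_N)$ is
bounded. If $(\wh P,\Phi_N)\to0$ for every $P\in\cA$, then $\|\Phi_N\|\to0$.
\end{proposition}
\begin{proof}
Given $\de\in(0,1)$, by Lemma~\ref{lem.block} we can fix $K$ so that the convex set
$\mathcal G=\{x\in\cC:\La_K(x)\le\de\}$ satisfies $\nu(\cC\setminus\mathcal G)\le\de$ for all large $N$. In the
first two steps we assume that $d=0$, and we write $\phi_N$ for $\Phi_N$.

\smallskip\noindent\emph{Step 1.} Let $\ell(x)\in\mathbb R^K$ have components
$\ell_B=|B|^{-1/2}\sum_{i\in B}(x_i-\av{x_i})$, one for each block $B$. We claim that
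\begin{equation}\label{char}
\av{\phi_N\exp(\mathrm i\,\theta\cdot\ell)}\to0\qquad\text{for every }\theta\in\mathbb R^K.
\end{equation}
Let $Y=N^{-1/2}\sum_if(x_i)$, where $f\in\cF$ is real and $\int f\,d\rho=0$. The Taylor remainder of order $n$ of
$\exp(\mathrm iY)$ is bounded by $|Y|^n/n!$. By Proposition~\ref{prop.inv}(b), as $N\to\infty$ the norm of this bound
tends to $\sigma^n\sqrt{(2n-1)!!}/n!$ for some constant $\sigma$, which is small for large $n$. The Taylor
polynomials are of the form $\wh P$, and hence $\av{\phi_N\exp(\mathrm iY)}\to0$.

Now $\pa_i(\theta\cdot\ell)=N^{-1/2}(\chi(i/N)+o(1))$ uniformly in $i$, where $\chi$ is the step function
equal to $\sqrt K\theta_m$ on $((m-1)/K,m/K]$. For $\ep=2$ we subtract from $\chi$ its mean, which does
not affect the tangential gradient. Since $\av\ell=0$ and $\av Y\to0$, the variance bound of
Lemma~\ref{lem.lsi} and~\eqref{LLN} for one label give
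\[
\limsup_N\|\theta\cdot\ell-Y\|^2\le C\int|\chi\circ F-f'|^2\,d\rho\,.
\]
The right-hand side can be made arbitrarily small by the choice of $f$. This proves~\eqref{char}.

\smallskip\noindent\emph{Step 2.} For $z\in\mathbb R^K$ let
\[
k_z(x)=(\tau/\pi)^{K/2}\exp\big(-\tau|\ell(x)-z|^2\big)\,,\qquad\tau=a/\de\,,
\]
so that $\int k_z\,dz=1$. By~\eqref{char} and the Fourier representation of the Gaussian,
$\av{\phi_Nk_z}\to0$ for each $z$, and these numbers are uniformly bounded. Lemma~\ref{lem.lsi} gives
$\av{|\ell|^2}\le CK$. By the Cauchy--Schwarz and Chebyshev inequalities,
$\int_{|z|>L}\av{|\phi_N|k_z}\,dz=O(1/L)$ uniformly in $N$. Therefore
\begin{equation}\label{kz}
\int|\av{\phi_Nk_z}|\,dz\to0\,.
\end{equation}
On the set $\mathcal G$, Eqs.~\eqref{Hess} and~\eqref{LaK} imply that
\[
\operatorname{Hess}(W-\log k_z)(v,v)\ge\frac{2a}\de\,|v-\Pi_Kv|^2+2\tau|\Pi_Kv|^2=\frac{2a}\de\,|v|^2.
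\]
Let $m(z)$ be the mean of $\phi_N$ with respect to the measure $k_z\,d\nu$ on $\mathcal G$. As $\mathcal G$ is convex,
(F1) applies to this measure. Integrating the resulting inequality over $z$ we obtain
\[
\int dz\int_{\mathcal G}|\phi_N-m(z)|^2k_z\,d\nu\le\frac\de{2a}\,\cQ(\phi_N)\,.
\]
We now use $|\phi_N|\le|\phi_N-m(z)|+|m(z)|$ on $\mathcal G$, together with
$|m(z)|\int_{\mathcal G}k_z\,d\nu=|\int_{\mathcal G}\phi_Nk_z\,d\nu|$. This gives
\[
\|\phi_N\|_1\le\Big(\frac\de{2a}\,\cQ(\phi_N)\Big)^{1/2}+2\int_{\cC\setminus\mathcal G}|\phi_N|\,d\nu
+\int|\av{\phi_Nk_z}|\,dz\,.
\]
By~\eqref{kz}, $\limsup_N\|\phi_N\|_1\le C\sqrt\de$ with $C$ independent of $\de$. Hence
$\|\phi_N\|_1\to0$. Applying~\eqref{UI} to the set $\{|\phi_N|>1\}$, whose measure tends to zero, we conclude that
$\|\phi_N\|\to0$. This settles the case $d=0$.

\smallskip\noindent\emph{Step 3.} Let $d\ge1$. For each $d$-tuple $\mathbf B$ of blocks let $\chi_{\mathbf B}(\bj)$ be
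the indicator of the set $\{\bj:j_\alpha\in B_\alpha\text{ for all }\alpha\}$. Let $\phi_{N,\mathbf B}(x)$ be the average of
$\chi_{\mathbf B}\Phi_N$ over $\bj$. These scalar functions have bounded norm and bounded energy. If $P$
depends only on $y$ and $G\in\cF^{\otimes d}$, then
\[
|(\wh P,\phi_{N,\mathbf B})|\le|(\wh{PG},\Phi_N)|+\|\chi_{\mathbf B}-\wh G\|_4\,\|\wh P\|_4\,\|\Phi_N\|\,.
\]
The first term tends to zero by hypothesis. By~\eqref{LLN}, the upper limit of the second one can be made
arbitrarily small by the choice of $G$. The case $d=0$ thus shows that $\|\phi_{N,\mathbf B}\|\to0$.

The supports of the $\chi_{\mathbf B}$ are the orbits of the group of permutations preserving each block, and
their probabilities tend to $K^{-d}$. Hence $\|\Theta_K\Phi_N\|\to0$. On the other hand,
by~\eqref{spin1} and~\eqref{UI},
\[
\|(1-\Theta_K)\Phi_N\|^2\le\frac{4\de}a\,\cQ(\Phi_N)+\int_{\cC\setminus\mathcal G}|\Phi_N|^2d\nu
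\le C\de+\frac C{\log(1/\de)}\,.
\]
Since $\de$ is arbitrary, $\|\Phi_N\|\to0$.
\end{proof}

\section{The low-lying spectrum}\label{sec.spec}

We first describe the eigenvalues and eigenfunctions in the presence of $d$ spin flips. The group $\fS_d$
acts on $\cM_d$ and on $\cA$ by permuting the flips, and it commutes with $\BH$, with $\sH$ and with the
map~\eqref{hat}.

\begin{theorem}\label{thm.1}
Fix $\ep\in\{0,1,2\}$, $d\ge0$, and a number $E_*>0$ which is not an eigenvalue of $\sH$. For large
$N$, the spectrum of $H_\ep-E_0$ on $L^2(\cC)\otimes\cM_d$ in $[0,E_*]$ consists of one cluster for
each eigenvalue $E<E_*$ of $\sH$. This cluster is formed by exactly $\dim\cA_E$ eigenvalues, all of the form
$E+O^*(N^{-1})$, and its spectral subspace is isomorphic to $\cA_E$ as an $\fS_d$-module. Every normalized vector
in this subspace is at distance $O^*(N^{-1/2})$ from a function $\mu\wh P$ with $P\in\cA_E$.
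\end{theorem}
\begin{proof}
Choose $\de>0$ so that the intervals $(E-\de,E+\de)$, where $E<E_*$ is an eigenvalue of $\sH$, are disjoint and lie below $E_*$. Let
$\mathsf P_E$ be the corresponding spectral projectors of $\BH$. By Proposition~\ref{prop.inv}(a),
\begin{equation}\label{proj}
\|(1-\mathsf P_E)\wh P\|\le\de^{-1}\|(\BH-E)\wh P\|=O^*(N^{-1/2})
\end{equation}
uniformly for $P$ in the unit sphere of $\cA_E$. By part (b) of the same proposition, the $\fS_d$-equivariant map
$P\mapsto\mathsf P_E\wh P$ is asymptotically isometric on $\cA_E$, and hence injective for large $N$.

Suppose that for infinitely many $N$ the spectral subspace of $\BH$ for $[0,E_*]$ has dimension greater than
$\sum_{E<E_*}\dim\cA_E$. It then contains a unit vector $\Phi_N$ orthogonal to $\wh P$ for all $P\in\cA_E$ with
$E<E_*$, and $\cQ(\Phi_N)\le E_*$. If $P\in\cA_E$ with $E>E_*$, then
\[
|(\wh P,\Phi_N)|\le\frac{\|(\BH-E)\wh P\|}{E-E_*}\to0\,.
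\]
This contradicts Proposition~\ref{prop.comp}. Hence $P\mapsto\mathsf P_E\wh P$ maps $\cA_E$ onto the range of
$\mathsf P_E$, and there is no further spectrum in $[0,E_*]$. The statement on the eigenfunctions
follows from~\eqref{proj}.

Finally, if $\mathsf P_E\wh P$ is a normalized eigenvector with eigenvalue $E'$, then
\[
E'-E=\big(\wh P,(\BH-E)\wh P\big)-\big((1-\mathsf P_E)\wh P,(\BH-E)\wh P\big)=O^*(N^{-1})
\]
by Proposition~\ref{prop.inv}(c) and~\eqref{proj}.
\end{proof}

For a partition $\ka$, write the series~\eqref{Z} as $Z_\ka(q)=\sum_{j\ge1}q^{\mathsf E_j(\ka)}$, with
$\mathsf E_1(\ka)\le\mathsf E_2(\ka)\le\cdots$. We can now state the main result.

\begin{theorem}\label{thm.2}
Let $\ep\in\{0,1,2\}$, $a,b>1/2$ and $\om>0$.
\begin{itemize}
\item[(i)] For every partition $\ka$ and every $j\ge1$, the $j$-th eigenvalue of $H_\ep^{(N-|\ka|,\ka)}$,
counted with multiplicity, is
\[
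E_0+\mathsf E_j(\ka)+O^*(N^{-1})\,.
\]
\item[(ii)] For every $E_*>0$ there is a number $d_*$, independent of $N$, such that $H_\ep^\la$ has no
spectrum below $E_0+E_*$ when $N-\la_1>d_*$.
\end{itemize}
Thus, for any spin, the levels in (i) exhaust the spectrum in every bounded range of excitation energies
when $N$ is large.
\end{theorem}
\begin{proof}
(i) Let $d=|\ka|$ and $N\ge2d$. Write $\ka'\preceq\ka$ if $\ka_1\ge\ka'_1\ge\ka_2\ge\ka_2'\ge\cdots$. By
Pieri's rule~\cite{Ma95}, the multiplicity space of the $\fS_d$-module $V_\ka$ in $\cM_d$ is
\[
\bigoplus_{\ka'\preceq\ka}V_{(N-|\ka'|,\ka')}\,.
\]
By~\eqref{basis} and Schur--Weyl duality, the multiplicities of $V_\ka$ in the spaces $\cA_E$ have the
generating function
\[
s_\ka\big(q^{e_k}:\text{all }k\big)\prod_{k\ne0}\big(1-q^{e_k}\big)^{-1}=\sum_{\ka'\preceq\ka}Z_{\ka'}(q)\,.
\]
The equality is the branching rule for Schur functions, applied to the variable $q^{e_0}=1$. By
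Theorem~\ref{thm.1}, this series counts the eigenvalues in each cluster of
$\bigoplus_{\ka'\preceq\ka}H_\ep^{(N-|\ka'|,\ka')}$. Every $\ka'\ne\ka$ in the sum has fewer than $d$ boxes, so that (i)
follows by induction on $d$.

(ii) Suppose that $\Phi\in L^2(\nu)\otimes V_\la$ is a unit vector with $\cQ(\Phi)\le E_*$. By
Lemma~\ref{lem.block}, $\nu(\La_1>L)\le C/L^2$. By~\eqref{UI} we can choose $L$, depending on $E_*$ but not on $N$ or
$\la$, so that the integral of $|\Phi|^2$ over $\{\La_1\le L\}$ is at least $1/2$. Integrating~\eqref{spin2}
over this set gives $N-\la_1\le8LE_*/a$.
\end{proof}

For the two rational models, the hook formula for $s_\ka(z,z^2,\dots)$ \cite{Ma95} makes the answer completely explicit.

\begin{corollary}\label{cor}
Let $\ep=0,1$, and let $e_1=2\om$ or $4\om$ respectively. For fixed $\ka$ and $n$, and $N$ large, the number of
eigenvalues of $H_\ep^{(N-|\ka|,\ka)}$ within $e_1/2$ of $E_0+ne_1$ is the coefficient of $z^n$ in
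\begin{equation}\label{hook}
\frac{z^{\ka_1+2\ka_2+3\ka_3+\cdots}}{\prod_{\square\in\ka}\big(1-z^{\operatorname{hook}(\square)}\big)\prod_{k\ge1}(1-z^k)}\,.
\end{equation}
All of them equal $E_0+ne_1+O(N^{-1}\log^cN)$. For the scalar models their number is $p(n)$.
\end{corollary}

\begin{remark}
The scalar eigenfunctions in Ref.~\cite{EFGR07} account for $n$ states of $H_0$ at level $n\ge1$, and for at most two
states of $H_1$ at each level. For $H_0$ they therefore fill the clusters with $n\le3$. At $n=4$ there is one more
state. Ezung et al.~\cite{EGKP05} observed that their polynomial construction breaks down at this degree.
Theorem~\ref{thm.1} shows that the missing state exists for large $N$, and that its energy tends to the oscillator value.
Likewise, the spin eigenfunctions of Ref.~\cite{EFGR07} lie in sectors with $|\ka|\le2$, whereas
Theorem~\ref{thm.2} covers all sectors.
\end{remark}

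\begin{remark}
In the sector $\la$, the excitation spectrum of the long-range spin Calogero model~\cite{Po92,MP93} has the
generating function $s_\la(1,z,z^2,\dots)$, with $z=q^{2\om}$. For $\la=(N-|\ka|,\ka)$ this series tends
coefficientwise to~\eqref{hook}. Thus $H_0$ is asymptotically isospectral to that model, after subtracting the ground state energies.
\end{remark}

\begin{remark}
For the trigonometric model, with $z=q^{4(2a+1)}$, the scalar levels are counted by
\[
\prod_{k\ge1}\big(1-z^{k^2}\big)^{-2}=1+2z+3z^2+4z^3+7z^4+\cdots.
\]
Only four of these states appear in Ref.~\cite{EFGR07}. Two of them have the exact excitation energy
$4(2a+1)-4/N$, which shows that the error $O(1/N)$ in Theorem~\ref{thm.2} cannot be improved.
\end{remark}

\section{Summary and outlook}\label{sec.summ}

We have found, for large $N$, all the levels of the three near-neighbors spin models in any bounded range of excitation
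energies, together with their multiplicities, their spin content and the leading order of their
eigenfunctions. The exchange operator identity of Ref.~\cite{EFGR07} is exact only on a few polynomials. We have shown that it holds
approximately on the whole algebra $\cA$, and that this algebra is asymptotically complete. The
interaction survives in the limit only through the parameters of the one-particle operator $\sh$.

Several questions remain open. We have not computed the splitting inside each cluster, which by
Theorem~\ref{thm.1} is at most of order $1/N$ up to logarithms. We do not know whether the logarithms
are needed for the rational models. Our estimates are not uniform in the excitation energy or in the
coupling $a$, and so they do not directly give the partition function, or the spectrum of the spin chain of
Ref.~\cite{EFGR08}. It would also be natural to extend the method to the models with longer finite range of
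Refs.~\cite{PBOC17,TJK17}. This would require new versions of Lemmas~\ref{lem.lsi} and~\ref{lem.sp}.

\end{document}
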